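\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Atop}{A_{\mathrm{top}}}

\title{Tight Bounds for Robust Monotone Submodular\\ Maximization over Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to choose an independent set of a matroid so that a monotone
submodular function stays large after an adversary removes $\tau$ of the chosen
elements. Without further assumptions on the function, the known guarantees are
of order $1/\tau$. We prove three tight results in the value oracle model.
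First, for all $\tau\le\sigma$, a deterministic polynomial time algorithm finds
a set whose value after $\tau$ removals is at least
$\min\{1-1/e-\epsilon,\,1-\tau/\sigma\}$ times the best value attainable against
$\sigma$ removals. Every point of this curve is optimal, even for a cardinality
constraint. Thus the ratio $1-1/e$ costs exactly a factor $e$ in the number of
removals. Second, for $\sigma=\tau$ the best polynomial time ratio is
$\Theta(\sqrt{\log n/\tau})$ whenever $\log n\,(\log\log n)^8\le\tau\le n/8$,
where $n$ is the size of the ground set. Third, for constant $\tau$ the best
ratio is $1-1/e$. We also show that $1-\tau/k$ cannot be beaten under a
cardinality constraint $k$ when $\tau/k$ is a constant, and we give a constant
factor black box reduction for every independence system and constant $\tau$.
\end{abstract}

\section{Introduction}

A function $f:2^N\to\mathbb{R}$ on a ground set of $n$ elements is
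\emph{submodular} if
\[
f(A)+f(B)\ge f(A\cup B)+f(A\cap B)\qquad\text{for all }A,B\subseteq N.
\]
Throughout, $f$ is also monotone and $f(\emptyset)=0$. For a matroid $(N,\I)$,
the problem $P1:=\max_{A\in\I}f(A)$ is well understood. The ratio $1-1/e$ can be
reached in polynomial time \cite{nwf,ccpv}, and it cannot be improved
\cite{nw,feige,vondrak}. In many uses of $P1$, however, some of the chosen
elements are lost before they can contribute. Here are two examples.

\smallskip
\noindent\textbf{Sensor networks} \cite{krause,osu}. Sensors are placed subject
to a total budget, or to a budget for each type. Some of them later fail, and
the others must still provide good coverage.

\smallskip
\noindent\textbf{Robot teams} \cite{tjp}. Each robot selects one move so that the
team covers as many targets as possible. This is a partition matroid constraint.
An attacker sees the moves and then disables some of the robots.

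\smallskip
The robust problem asks for the best value in the worst case:
\[
P2:=\quad \OPT_\tau=\max_{A\in\I}\;g_\tau(A),\qquad
g_\tau(A)=\min_{Z\subseteq A,\ |Z|\le\tau}f(A-Z).
\]
The function $g_\tau$ is not submodular, and for large $\tau$ it cannot even be
evaluated approximately \cite{sf}.

\paragraph{Previous work on $P2$.}
Krause et al.\ \cite{krause} introduced $P2$ for the cardinality constraint
$|A|\le k$. Their algorithm exceeds the budget by a logarithmic factor and takes
time exponential in $\tau$. Orlin, Schulz and Udwani \cite{osu} gave the first
constant factors for this constraint. As $k\to\infty$, they obtain
$1-1/e-\epsilon$ for constant $\tau$ and $0.387$ for $\tau=o(\sqrt k)$. The
latter range was extended to $\tau=o(k/\log^3k)$ in \cite{bmsc} and to
$\tau=o(k/\log k)$ in \cite{bzc}. Orlin et al.\ also asked for approximation or
inapproximability results when $\tau=\Theta(k)$.

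Much less is known for other constraints. For any independence system,
\cite{osu} turns an $\alpha$-approximation for $P1$ into an
$\alpha/(\tau+1)$-approximation for $P2$, in time $n^{O(\tau)}$. Tzoumas et al.\
\cite{tgjp,tjp} give fast algorithms for every $\tau$, including for matroids.
Their guarantees depend on the curvature of $f$ and are of order $1/\tau$ in the
worst case. The guarantee of \cite{bzc} for $\tau=\Theta(k)$ likewise depends on
a superadditivity parameter of $f$. Deletion robust summaries \cite{dflnz}
address a different problem, in which the solution is picked after the removals.

\paragraph{Our contributions.}
We impose no condition on the curvature, or on how $\tau$ compares with the rank.
For $\tau\le\sigma$, call an algorithm \emph{$\gamma$-approximate for
$(\tau,\sigma)$} if its output $A\in\I$ satisfies
$\E\,g_\tau(A)\ge\gamma\,\OPT_\sigma$ on every instance. The case $\sigma=\tau$
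is $P2$ itself. The case $\sigma>\tau$ is a bicriteria guarantee in which the
constraint is respected exactly, while the benchmark faces more removals. We
prove the following for matroids.

\begin{enumerate}
\item \emph{The exact trade-off between value and robustness.} For each fixed
ratio $\tau/\sigma$, the polynomial time approximation threshold is
\[
\min\{\,1-1/e,\ 1-\tau/\sigma\,\}.
\]
The algorithm is deterministic, its running time is polynomial for all $\sigma$,
and one output serves every $\tau\le\sigma$ (Theorem~\ref{thm:trade} and
Corollary~\ref{cor:trade}). In particular, it retains
$(1-1/e-\epsilon)\OPT_\sigma$ under any removal of at most $\sigma/e$ elements,
and $e$ is the smallest constant for which this is possible.

\item \emph{The order of the best ratio for $P2$.} For $\sigma=\tau$ the best
polynomial time ratio is
\[
\Theta\big(\sqrt{\log n/\tau}\,\big)
\]
whenever $\log n\,(\log\log n)^8\le\tau\le n/8$ (Theorem~\ref{thm:root} and
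Corollary~\ref{cor:root}). This improves on the order $1/\tau$ quadratically. It
also shows that a constant factor for all $\tau$ requires a relaxation such as
the one in item 1.

\item \emph{Constant $\tau$.} For $\sigma=\tau=O(1)$ we obtain $1-1/e-\epsilon$
on every matroid (Theorem~\ref{thm:const}).
\end{enumerate}

All our lower bounds hold for a cardinality constraint. One of them shows that
when $\tau/k$ is a constant, any ratio above $1-\tau/k$ for $P2$ needs
exponentially many queries. This is an inapproximability result of the kind asked
for in \cite{osu}. Finally, for general independence systems and constant $\tau$,
we replace the factor $\alpha/(\tau+1)$ by $\alpha/(1+\alpha)-\epsilon$.

Several ingredients come from earlier work. We let the adversary pay a price for
each removal. The resulting function is a classical convolution
\cite{edmonds,lovasz}, and such Lagrangian relaxations are standard in
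interdiction \cite{cz} and in size constrained minimization \cite{nka}. Building
a solution from a protective part and a greedy part goes back to
\cite{osu,tgjp}. What is new in item 1 is a protective part that, at no loss,
lets the convolution see the full value of the optimum. For item 2 we use an idea
of Svitkina and Fleischer \cite{sf}: a random sample occasionally overlaps a
hidden set far more than it does on average. They use this to find a set of small
value. We combine it with a non-oblivious local search (compare \cite{fw}) to
build an independent set in which every large enough subset has large value. Our
hard functions are those of \cite{ghim,sf}, with new parameters.

Section~\ref{sec:prelim} collects the tools and states the lower bounds, which
are proved in the appendix. Section~\ref{sec:main} gives the three algorithms for
matroids. Section~\ref{sec:general} treats independence systems, and
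Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions}

We access $f$ through a value oracle and $\I$ through an independence oracle, and
arithmetic has unit cost. We write $A+v$ and $A-v$ for adding and deleting one
element, $f(v)$ for $f(\{v\})$, and $f(X\mid A)=f(A\cup X)-f(A)$. We use the
following known results.

\begin{itemize}
\item Submodular functions can be minimized in polynomial time
\cite{iff,schrijver}.
\item For $P1$, the greedy algorithm has ratio $1-1/e$ under a cardinality
constraint \cite{nwf} and $1/2$ under a matroid constraint \cite{fnw}. For each
fixed $\epsilon>0$, a deterministic polynomial time algorithm has ratio
$1-1/e-\epsilon$ under a matroid constraint \cite{bf}.
\item If $A$ and $U$ are independent sets of equal size, there is a bijection
$\pi:A\to U$ that fixes each element of $A\cap U$ and satisfies
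$A-a+\pi(a)\in\I$ for all $a\in A$ \cite{brualdi}.
\end{itemize}

For a price $\lambda\ge0$, define
\[
h_\lambda(A)=\min_{B\subseteq A}\big\{f(B)+\lambda|A-B|\big\}.
\]

\begin{lem}\label{lem:h}
The function $h_\lambda$ is submodular, $h_\lambda(\emptyset)=0$, and all its
marginals lie in $[0,\lambda]$. It can be evaluated in polynomial time, and
$g_\tau(A)\ge h_\lambda(A)-\lambda\tau$ for all $A$ and $\tau$.
\end{lem}

\begin{proof}
Let $B$ and $B'$ attain the minimum for $A$ and $A'$. Using $B\cup B'$ for
$A\cup A'$ and $B\cap B'$ for $A\cap A'$ gives submodularity. If $A'=A+v$, using
$B$ for $A'$ gives $h_\lambda(A')\le h_\lambda(A)+\lambda$, and using $B'-v$ for
$A$ gives $h_\lambda(A)\le h_\lambda(A')$. One evaluation is one submodular
minimization. For the last claim, take $B=A-Z$.
\end{proof}

The next lemma says that the gap between $\OPT_\tau$ and $\OPT_\sigma$ is carried
by a small set. It holds in every independence system.

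\begin{lem}\label{lem:split}
For $\tau\le\sigma$ there is a set $U_0\in\I$ with $|U_0|\le\sigma$ and
$g_\tau(U_0)\ge\OPT_\tau-\OPT_\sigma$.
\end{lem}

\begin{proof}
Let $O$ attain $\OPT_\tau$, and let $U_0\subseteq O$ be a worst removal of at
most $\sigma$ elements. Then $f(O-U_0)\le\OPT_\sigma$. For $Z\subseteq U_0$ with
$|Z|\le\tau$, subadditivity gives
$f(U_0-Z)\ge f(O-Z)-f(O-U_0)\ge\OPT_\tau-\OPT_\sigma$.
\end{proof}

If the rank of the matroid is at most $\tau$, then $\OPT_\tau=0$. Otherwise, build
a set $\Atop$ of $\tau+1$ elements by repeatedly adding an element of largest
value $f(v)$ that preserves independence. Let $\nu$ be the value of the last
element added.

\begin{lem}\label{lem:top}
If some independent set has $\tau+1$ elements of value at least $t$ each, then
$\nu\ge t$. Moreover, $\nu\le g_\tau(\Atop)\le\OPT_\tau\le n\nu$.
\end{lem}

\begin{proof}
One of the $\tau+1$ elements extends the first $\tau$ elements of $\Atop$, so
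$\nu\ge t$. Hence an independent set has at most $\tau$ elements of value above
$\nu$, and removing them leaves value at most $n\nu$. Finally, every element of
$\Atop$ has value at least $\nu$, and one of them survives.
\end{proof}

\subsection{Negative Results}

The difficulty for large $\tau$ is that a solution can contain a large subset of
small value which no efficient algorithm can find.

\paragraph{Example.} For a set $R\subseteq N$ and numbers $t$ and $c$, let
\begin{equation}\label{eq:hard}
f_R(S)=\min\big\{\,|S-R|+\min\{|S\cap R|,t\},\ c\,\big\}.
\end{equation}
This function is monotone submodular. A set of $\sigma+c$ elements that avoids
$R$ keeps value $c$ after $\sigma$ removals. A set with at most $\tau$ elements
outside $R$ keeps value at most $t$ after $\tau$ removals. When $R$ is random and
$t$ is large enough, value queries do not reveal $R$, so the algorithm cannot
avoid it. This leads to the following bounds.

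\begin{thm}\label{thm:neg}
Let $\tau\le\sigma<k$. Suppose a randomized algorithm makes at most $Q\ge1$
queries and is $\gamma$-approximate for $(\tau,\sigma)$ on $n$ elements under the
constraint $|A|\le k$.
\begin{enumerate}
\item[(a)] Let $\epsilon\in(0,1)$. If $n\ge4k/\epsilon$, if $k-\sigma$ is large
enough in terms of $\epsilon$, and if $Q\le e^{\epsilon^2(k-\sigma)/16}$, then
$\gamma\le1-\tau/k+\epsilon$.
\item[(b)] If $n\ge4k$, then
$\displaystyle\gamma\le\frac{12(k-\tau)}{k}+\frac{\log_2(Qk)+4}{k-\sigma}$.
\end{enumerate}
\end{thm}

Part (a) with $\sigma=\tau$ is the bound $1-\tau/k$ for $P2$ mentioned in the
introduction. Adding unconstrained elements of value zero turns these instances
into partition matroids of arbitrarily large rank. So, for matroids, it does not
help to assume that $\tau$ is small compared with the rank. The hardness of $P1$
also persists.

\begin{lem}\label{lem:neg}
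Fix $\tau\le\sigma$ and $\gamma>1-1/e$. No algorithm with polynomially many
queries is $\gamma$-approximate for $(\tau,\sigma)$ under all cardinality
constraints.
\end{lem}

The proofs are in Appendices~\ref{app:hidden} and~\ref{app:classic}.

\section{Main Results}\label{sec:main}

\subsection{The optimal trade-off between value and robustness}\label{sec:trade}

Lemma~\ref{lem:h} suggests running an $\alpha$-approximation for $P1$ on
$h_\lambda$. On its own this is wasteful. The factor $\alpha$ is applied to all
of $h_\lambda$, including the amount $\lambda\tau$ that is later subtracted in
full. We avoid the waste by first securing the value $\lambda\sigma$ exactly,
with only $\sigma$ elements. For $v\notin Y$, define the \emph{score}
\[
s(v\mid Y)=\min_{B\subseteq Y}\frac{f(B+v)}{|B|+1}.
\]
The score can only fall as $Y$ grows. We assume that $\sigma\ge1$ and that the
rank exceeds $\sigma$. (If $\sigma=0$ the problem is $P1$, and if the rank is at
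most $\sigma$ then $\OPT_\sigma=0$.)

\begin{algorithm}[H]
\caption{A $\min\{\alpha,1-\tau/\sigma\}$ algorithm for every $\tau\le\sigma$}
\label{alg:trade}
\begin{algorithmic}[1]
\Statex \textbf{input:} $\sigma$, and an $\alpha$-approximation $\mathcal A$ for $P1$
\State $Y=\emptyset$
\Statex \textbf{Phase 1:}
\For{$i=1,\dots,\sigma$}
\State Choose $y_i$ to maximize $s(v\mid Y)$ over all $v\notin Y$ with $Y+v\in\I$
\State $\lambda_i=s(y_i\mid Y)$;\quad $Y=Y+y_i$
\EndFor
\Statex \textbf{Phase 2:}
\State $\lambda=\lambda_\sigma$
\State Run $\mathcal A$ on $h_\lambda(\,\cdot\mid Y)$ over the matroid with $Y$
contracted, obtaining $X$
\State Output: $A=Y\cup X$
\end{algorithmic}
\end{algorithm}

A score is computed by the discrete Newton method. Start with
$\theta=f(Y+v)/(|Y|+1)$ and minimize $f(B+v)-\theta(|B|+1)$ over $B\subseteq Y$.
If the minimum is zero, then $\theta$ is the score. Otherwise replace $\theta$ by
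the ratio of the minimizer and repeat. The successive minimizers of negative
value strictly decrease in size, so $O(n)$ submodular minimizations suffice. Thus
Algorithm~\ref{alg:trade} takes polynomial time if $\mathcal A$ does.

The following lemma is the reason for the choice of $Y$. Once $Y$ is present, an
adversary who pays $\lambda$ per removal gains nothing by removing an element of
low score.

\begin{lem}\label{lem:blocked}
Suppose $f(B)\ge\lambda|B|$ for all $B\subseteq Y$. Let $T$ be disjoint from $Y$,
with $s(v\mid Y)\le\lambda$ for all $v\in T$. Then $h_\lambda(Y)=\lambda|Y|$ and
$h_\lambda(Y\cup T)\ge f(T)$.
\end{lem}

\begin{proof}
Let $q(B)=f(B)-\lambda|B|$, so that
$h_\lambda(S)=\lambda|S|+\min_{B\subseteq S}q(B)$. The function $q$ is
submodular, vanishes on $\emptyset$ and is nonnegative on subsets of $Y$. This
gives the first claim.

Let $C$ be a largest minimizer of $q$ among the subsets of $Y\cup T$. Suppose
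some $v\in T$ is not in $C$. There is $B\subseteq Y$ with $q(B+v)\le0$. Since
$C\cap(B+v)\subseteq Y$,
\[
q\big(C\cup(B+v)\big)\le q(C)+q(B+v)-q\big(C\cap(B+v)\big)\le q(C).
\]
This contradicts the choice of $C$. Hence $T\subseteq C$, and
$h_\lambda(Y\cup T)\ge f(C)\ge f(T)$.
\end{proof}

\begin{thm}\label{thm:trade}
For every matroid, the output $A$ of Algorithm~\ref{alg:trade} satisfies,
simultaneously for all $\tau\le\sigma$,
\[
g_\tau(A)\ \ge\ h_\lambda(A)-\lambda\tau\ \ge\
\min\{\alpha,\,1-\tau/\sigma\}\cdot\OPT_\sigma .
\]
\end{thm}

\begin{proof}
During Phase 1 the scores fall and the set of candidates shrinks, so
$\lambda_1\ge\dots\ge\lambda_\sigma=\lambda$. If $y_i$ is the last element of a
nonempty $B\subseteq Y$, the definition of its score gives
$f(B)\ge\lambda_i|B|\ge\lambda|B|$. Every $v\notin Y$ with $Y+v\in\I$ was a
candidate in the last iteration, so $s(v\mid Y)\le\lambda$.

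Let $O$ be a base that attains $\OPT_\sigma$. One exists because $g_\sigma$ is
monotone. Extend $Y$ to a base $Y\cup T$ with $T\subseteq O-Y$. Then
$|O-T|=\sigma$, so $f(T)\ge\OPT_\sigma$. Lemma~\ref{lem:blocked} gives
$h_\lambda(Y)=\lambda\sigma$ and
$h_\lambda(T\mid Y)\ge\OPT_\sigma-\lambda\sigma$.

Put $\gamma=\min\{\alpha,1-\tau/\sigma\}$. The set $T$ is feasible in Phase 2 and
$h_\lambda(T\mid Y)\ge0$. Therefore
$h_\lambda(X\mid Y)\ge\gamma\,h_\lambda(T\mid Y)$, and
\[
h_\lambda(A)-\lambda\tau
\ \ge\ \lambda\sigma+\gamma(\OPT_\sigma-\lambda\sigma)-\lambda\tau
\ =\ \gamma\,\OPT_\sigma+\lambda\sigma\Big(1-\frac\tau\sigma-\gamma\Big)
\ \ge\ \gamma\,\OPT_\sigma .
\]
The remaining inequality is Lemma~\ref{lem:h}.
\end{proof}

\begin{coro}\label{cor:trade}
Fix a rational $\rho\in[0,1]$ and $\epsilon>0$, and consider the instances with
$\tau=\rho\sigma$. A deterministic polynomial time algorithm achieves
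$\min\{1-1/e-\epsilon,\,1-\rho\}$ for matroids, and $\min\{1-1/e,\,1-\rho\}$ for
cardinality constraints. No randomized algorithm with polynomially many queries
achieves $\min\{1-1/e,\,1-\rho\}+\epsilon$, even for cardinality constraints.
\end{coro}

\begin{proof}
For $\mathcal A$, take the algorithm of \cite{bf} or the greedy algorithm.
Lemma~\ref{lem:neg} rules out $1-1/e+\epsilon$. For the other bound, apply
Theorem~\ref{thm:neg}(a) with $\epsilon'=\epsilon/4$,
$k=\lceil(1+\epsilon')\sigma\rceil$ and $n=\lceil4k/\epsilon'\rceil$. As
$\sigma\to\infty$, the permitted number of queries is exponential in $n$, and
$1-\tau/k+\epsilon'\le1-\rho+3\epsilon'$.
\end{proof}

\subsection{$\Omega(\sqrt{\log n/\tau})$ algorithm for $\sigma=\tau$}
\label{sec:root}

We now compete with $\OPT_\tau$ itself. The algorithm has an integer parameter
$L$ with $1\le L\le\tau$, and runs in time $e^{O(L)}\mathrm{poly}(n)$. The reader
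should think of $L\approx\ln n$. Put
\[
r_0=\lfloor\sqrt{\tau L}\rfloor,\qquad\text{so that}\qquad
\tfrac12\sqrt{\tau L}\le r_0\le\tau .
\]
If $\OPT_{\tau+r_0}\ge\OPT_\tau/2$, then Theorem~\ref{thm:trade} already gives a
ratio of order $r_0/\tau\approx\sqrt{L/\tau}$. Otherwise Lemma~\ref{lem:split}
provides a good solution with at most $\tau+r_0$ elements. We first trim that
solution until all its subsets of a certain size are valuable. This step occurs
only in the analysis. We then give a test, based on random subsets, which
certifies that a set is robust. Finally, we show that the existence of the
trimmed solution forces a local search to pass the test.

For a guess $V>0$ of $\OPT_\tau$, and for $0<r\le r_0$, define
\[
\beta(r)=7+2\ln\frac{r_0}{r},\quad
\lambda(r)=\frac{V}{r\beta(r)^2},\quad
b(r)=\max\Big\{1,\Big\lfloor\frac{r}{300\beta(r)}\Big\rfloor\Big\},\quad
\mu(r)=\Big\lfloor\frac{\min\{L,r\}}{1800\beta(r)^2}\Big\rfloor .
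\]
We have not optimized the constants.

\subsubsection{Trimming a small solution}

For an integer $1\le r\le r_0$, call a set $U$ \emph{$r$-regular} if $U\in\I$,
$|U|=\tau+r$, and every subset of $U$ with $b(r)$ elements has value at least
$2\lambda(r)b(r)$.

\begin{lem}\label{lem:trim}
If $U_0\in\I$, $|U_0|\le\tau+r_0$ and $g_\tau(U_0)\ge V/2$, then $U_0$ contains
an $r$-regular set for some $r$.
\end{lem}

\begin{proof}
Since $g_\tau(U_0)>0$, we have $|U_0|>\tau$. Start with $U=U_0$. As long as
$|U|=\tau+r$ with $r\ge1$ and $U$ is not $r$-regular, delete from $U$ a set $J$
of $b(r)\le r$ elements with $f(J)<2\lambda(r)b(r)$. The function $x\beta(x)^2$
is increasing on $(0,r_0]$, because its derivative is $\beta^2-4\beta>0$. Hence
\[
f(J)<2V\int_{r-b(r)}^{r}\frac{dx}{x\beta(x)^2},
\qquad\text{and}\qquad
\int_0^{r_0}\frac{dx}{x\beta(x)^2}=\frac1{2\beta(r_0)}=\frac1{14}.
\]
The intervals of different steps do not overlap, so the deleted sets together
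have value less than $V/7$. If the process reached $|U|=\tau$, the adversary
could remove $U$ from $U_0$ and leave only the deleted sets. This contradicts
$g_\tau(U_0)\ge V/2$.
\end{proof}

\subsubsection{A certificate from random subsets}

Fix $V$ and an integer $r\le r_0$ with $\mu(r)\ge1$, and drop $r$ from the
notation. Put
\[
k=\tau+r,\qquad \ell=\min\{L,r\},\qquad m=\lceil2\beta\mu\rceil,\qquad
w=\frac{\mu k}{2b^2}.
\]
Because $\ell\ge1800\beta^2$, each floor loses at most a factor of two. Thus
\begin{equation}\label{eq:par}
300\beta\le\frac rb\le600\beta,\qquad
\frac{\ell}{3600\beta^2}\le\mu\le\frac{\ell}{1800\beta^2},\qquad
2\beta\mu\le m\le3\beta\mu\le b .
\end{equation}
It follows that $12.5\,\ell k/r^2\le w\le100\,\ell k/r^2$. We have
$\ell k\ge r^2$, since both $rk$ and $L\tau$ are at least $r^2$. We also have
$\ell k\le2L\tau\le8r_0^2$. Therefore
\begin{equation}\label{eq:w}
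12.5\le w\le800(r_0/r)^2\le e^{\beta},\qquad
w^{m+1}\le e^{6\beta^2\mu}\le e^{L}.
\end{equation}

Define the \emph{deficiency} of a set $S$ as
\[
d(S)=|S|-h_\lambda(S)/\lambda=\max_{B\subseteq S}\big\{|B|-f(B)/\lambda\big\}.
\]
By Lemma~\ref{lem:h}, $d$ is supermodular, $d(\emptyset)=0$, and its marginals
lie in $[0,1]$. We weight deficiency exponentially, up to the level $m$. For real
$x$, let
\[
\phi(x)=\frac{\ln w}{1-1/w}\int_0^x w^{\min\{y,m\}}\,dy,\qquad
\Delta(x)=\phi(x)-\phi(x-1).
\]
The function $\phi$ is increasing and convex, so $\Delta$ is positive and
nondecreasing. Directly from the definition,
\begin{equation}\label{eq:delta}
\Delta(x)=w^x\ \text{ for }x\le m,\qquad
\Delta(x+1)\le w\,\Delta(x)\ \text{ and }\ \phi'(x)\le w^{m+1}\ \text{ for all }x.
\end{equation}
For a set $A$ of size $k$, let $S$ be a uniformly random subset of $A$ with $b$
elements, and put
\[
\Psi(A)=\E\,\phi(d(S)),\qquad
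\Gamma(A)=\E\big[(d(S)-\mu)\,\Delta(d(S))\big].
\]
The local search will decrease $\Psi$, and $\Gamma$ is the certificate. If $A$
contained $r$ elements of small joint value, then $S$ would occasionally contain
$m$ of them. The weights are chosen so that this rare event makes $\Gamma$ large.

\begin{lem}\label{lem:cert}
If $|A|=k$ and $\Gamma(A)\le2$, then $g_\tau(A)>\lambda\mu$.
\end{lem}

\begin{proof}
We first bound the upper tail of $d(S)$. For $x\ge0$ we have
$(x-\mu)\Delta(x)\ge-w^\mu$, by \eqref{eq:delta} and because $yw^{-y}\le1$ for
$y\ge0$. For $x\ge m-\mu$ we have
$(x-\mu)\Delta(x)\ge(m-2\mu)w^{m-\mu}\ge12\,w^{m-\mu}$. So $\Gamma(A)\le2$
implies
\begin{equation}\label{eq:tail}
\Pr[d(S)\ge m-\mu]\ \le\ \frac{2+w^\mu}{12\,w^{m-\mu}}\ \le\ w^{2\mu-m}
\ \le\ (e/w)^m .
\end{equation}
The last step uses $w^{2\mu}\le e^{2\beta\mu}\le e^m$.

Suppose that $g_\tau(A)\le\lambda\mu$. Then some $R\subseteq A$ has $|R|=r$ and
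$f(R)\le\lambda\mu$. Taking $B=S\cap R$ shows that $d(S)\ge|S\cap R|-\mu$.

Draw the elements of $S$ one at a time, and divide the first
$m\lfloor b/m\rfloor$ draws into $m$ consecutive groups of
$\lfloor b/m\rfloor\ge b/(2m)$ draws. While fewer than $m$ elements of $R$ have
appeared, the next draw lies in $R$ with probability at least
$(r-m)/k\ge r/(2k)$. Suppose the first $i-1$ groups contain at least $i-1$
elements of $R$. Then, whatever the history, the first $i$ groups contain at
least $i$ of them with probability at least $1-e^{-z}$, where $z=rb/(4km)$.

By \eqref{eq:par}, the product $zw=\mu r/(8bm)$ lies between $12.5$ and $37.5$.
Since $w\ge12.5$, we get $z\le3$, and hence $1-e^{-z}\ge z/4\ge3/w$. Thus
\[
\Pr[d(S)\ge m-\mu]\ \ge\ \Pr[\,|S\cap R|\ge m\,]\ \ge\ (3/w)^m,
\]
which contradicts \eqref{eq:tail}.
\end{proof}

\subsubsection{Local search}

A \emph{swap} replaces one element of $A$ by an element outside $A$, preserving
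independence.

\begin{lem}\label{lem:swap}
Suppose an $r$-regular set $U$ exists. If $A\in\I$, $|A|=k$ and $\Gamma(A)>0$,
then some swap decreases $\Psi(A)$ by at least $\Gamma(A)/k$.
\end{lem}

\begin{proof}
Let $\pi:A\to U$ be the exchange bijection from Section~\ref{sec:prelim}. Note
that $\pi(a)\notin A-a$. A random $b$-subset of $A-a+\pi(a)$ is obtained from $S$
by replacing $a$ with $\pi(a)$ whenever $a\in S$. Hence
\[
\sum_{a\in A}\big[\Psi(A)-\Psi(A-a+\pi(a))\big]=D_{\mathrm{out}}-D_{\mathrm{in}},
\]
where
\begin{align*}
D_{\mathrm{out}}&=\E\sum_{a\in S}\big[\phi(d(S))-\phi(d(S-a))\big],\\
D_{\mathrm{in}}&=\E\sum_{a\in S}\big[\phi(d(S-a+\pi(a)))-\phi(d(S-a))\big].
\end{align*}
It suffices to prove that $D_{\mathrm{out}}-D_{\mathrm{in}}\ge\Gamma(A)$.

\emph{Step 1: removing an element.} Let $\delta_a=d(S)-d(S-a)\in[0,1]$. Convexity
gives $\phi(d(S))-\phi(d(S-a))\ge\delta_a\Delta(d(S))$, and supermodularity gives
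$\sum_{a\in S}\delta_a\ge d(S)$. So
$D_{\mathrm{out}}\ge\E[d(S)\Delta(d(S))]$.

\emph{Step 2: few elements of $U$ raise the deficiency.} Let $S'$ be any set of
$b-1$ elements. We claim that fewer than $b$ elements $v\in U-S'$ satisfy
$d(S'+v)>d(S')$. Otherwise, let $T$ consist of $b$ such elements.
Supermodularity gives $d(S'\cup T)>d((S'\cup T)-v)$ for each $v\in T$. So a set
$B$ that attains the maximum in $d(S'\cup T)$ contains all of $T$. That maximum
is nonnegative, and therefore
\[
f(T)\le f(B)\le\lambda|B|<2\lambda b .
\]
This contradicts the regularity of $U$.

\emph{Step 3: inserting an element.} Let $S'$ be a uniformly random subset of $A$
with $b-1$ elements. Counting the pairs $(S-a,a)$ in two ways gives
\[
D_{\mathrm{in}}=\frac{b}{k-b+1}\;
\E\sum_{a\in A-S'}\big[\phi(d(S'+\pi(a)))-\phi(d(S'))\big].
\]
The elements $\pi(a)$ in this sum are distinct and lie in $U-S'$. By Step 2,
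fewer than $b$ terms are nonzero. By \eqref{eq:delta}, each term is at most
$\Delta(d(S')+1)\le w\Delta(d(S'))$. Also $b\le k/2$, and we can couple
$S'\subseteq S$. Hence
\[
D_{\mathrm{in}}\le\frac{2b^2w}{k}\,\E\,\Delta(d(S'))\le\mu\,\E\,\Delta(d(S)).
\]
Together with Step 1, this gives $D_{\mathrm{out}}-D_{\mathrm{in}}\ge\Gamma(A)$.
\end{proof}

We can now state the algorithm. Since $g_\tau$ cannot be evaluated, each
candidate is recorded together with a certified lower bound on its robust value.
We assume that the rank exceeds $\tau$ and that $\nu>0$, as otherwise
$\OPT_\tau=0$. The values of $\Psi$ and $\Gamma$ are estimated by sampling, to
additive error $1/(4k)$.

\begin{algorithm}[H]
\caption{Algorithm for $\sigma=\tau$}
\label{alg:root}
\begin{algorithmic}[1]
\Statex \textbf{input:} $\tau$, $L$
\State Record $(\Atop,\nu)$
\If{the rank exceeds $\tau+r_0$}
\State Run Algorithm~\ref{alg:trade} with $\sigma=\tau+r_0$ and $\alpha=1/2$, and
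record $(A,\,h_\lambda(A)-\lambda\tau)$\label{line:trade}
\EndIf
\For{each $V\in\{2^j\nu:0\le j\le\log_2n\}$}
\For{each integer $1\le r\le r_0$ with $\mu(r)\ge1$ and $\tau+r$ at most the rank}
\State Let $A$ be any independent set of size $k=\tau+r$
\While{some swap lowers the estimate of $\Psi(A)$ by more than $3/(4k)$}
\State Make that swap
\EndWhile
\If{the estimate of $\Gamma(A)$ is at most $3/2$}
\State Record $(A,\lambda(r)\mu(r))$
\EndIf
\EndFor
\EndFor
\State Output: the recorded set with the largest recorded bound
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm:root}
There is an absolute constant $c_0>0$ such that, for every matroid and all
$1\le L\le\tau$, Algorithm~\ref{alg:root} runs in time
$e^{O(L)}\mathrm{poly}(n)$ and, with probability at least $1-2^{-n}$, outputs
$A\in\I$ with
\[
g_\tau(A)\ \ge\ c_0\min\Big\{\sqrt{\frac L\tau},\ \frac1{\ln^4(2\tau)}\Big\}
\cdot\OPT_\tau .
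\]
\end{thm}

\begin{proof}
\emph{Running time.} By \eqref{eq:w} and \eqref{eq:delta}, the random variables
that define $\Psi$ and $\Gamma$ are bounded in absolute value by $ne^L$. When the
estimates are accurate, each swap lowers $\Psi$ by at least $1/(4k)$. So a local
search makes at most $4kne^L$ swaps, and we stop it at that count in any case. By
Hoeffding's inequality, $e^{O(L)}\mathrm{poly}(n)$ fresh samples per estimate
make all estimates accurate with probability at least $1-2^{-n}$. Assume that
they are accurate.

\emph{The recorded bounds are valid.} This follows from Lemma~\ref{lem:top},
Lemma~\ref{lem:h} and Lemma~\ref{lem:cert}. The last of these does not require a
regular set to exist, so wrong guesses of $V$ and $r$ do no harm. It remains to
show that some recorded bound is large.

\emph{Case 1: $\OPT_{\tau+r_0}\ge\OPT_\tau/2$.} By Theorem~\ref{thm:trade},
line~\ref{line:trade} records at least
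\[
\frac{r_0}{\tau+r_0}\cdot\frac{\OPT_\tau}{2}\ \ge\
\frac18\sqrt{\frac L\tau}\;\OPT_\tau .
\]

\emph{Case 2: $\OPT_{\tau+r_0}<\OPT_\tau/2$.} By Lemma~\ref{lem:top}, some guess
satisfies $\OPT_\tau/2<V\le\OPT_\tau$. For this guess, Lemmas~\ref{lem:split}
and~\ref{lem:trim} give an $r$-regular set $U$. We claim that some recorded bound
is at least
\begin{equation}\label{eq:final}
\frac{\lambda\min\{L,r\}}{3600\beta^2}=\frac{V\min\{L/r,1\}}{3600\,\beta^4},
\end{equation}
where $\lambda$, $\beta$, $b$ and $\mu$ are taken at this $r$.

Suppose $\mu\ge1$. When the local search for $(V,r)$ stops, no swap lowers $\Psi$
by more than $5/(4k)$. Lemma~\ref{lem:swap} gives $\Gamma(A)\le5/4$, so the test
is passed and $\lambda\mu$ is recorded. The claim follows from \eqref{eq:par}.

Suppose $\mu=0$, so that $\min\{L,r\}<1800\beta^2$. By regularity and
subadditivity, fewer than $b\le r$ elements of $U$ have value below $2\lambda$.
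So at least $\tau+1$ of them have value at least $2\lambda$. Lemma~\ref{lem:top}
gives $\nu\ge2\lambda$, and the claim follows again.

Finally we estimate \eqref{eq:final}. If $r\le L$, we use $\beta\le7+2\ln\tau$.
If $r>L$, we use
\[
\frac Lr=\frac L{r_0}\cdot\frac{r_0}{r}\ \ge\ \sqrt{\frac L\tau}\;e^{(\beta-7)/2}
\ \ge\ \sqrt{\frac L\tau}\,\Big(\frac\beta8\Big)^4 .
\]
The last step holds because $e^{(\beta-7)/2}/\beta^4$ is minimized at $\beta=8$.
\end{proof}

\begin{coro}\label{cor:root}
Let $\log n\,(\log\log n)^8\le\sigma\le n/8$ and $\tau\le\sigma$. The best
guarantee for $(\tau,\sigma)$ over all matroids, in randomized polynomial time,
is
\[
\Theta\Big(1-\frac\tau\sigma+\sqrt{\frac{\log n}{\sigma}}\Big).
\]
In particular, it is $\Theta(\sqrt{\log n/\tau})$ for $P2$. The upper bound on
the ratio holds for every algorithm with polynomially many queries, and its
constant depends on the degree of the polynomial.
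\end{coro}

\begin{proof}
Algorithm~\ref{alg:trade} achieves $(1-\tau/\sigma)/2$. Next, run
Algorithm~\ref{alg:root} with $\sigma$ removals and $L=\lceil\ln n\rceil$, and
note that $g_\tau\ge g_\sigma$. In the given range,
$\sqrt{L/\sigma}=O(1/\ln^4\sigma)$. Indeed, $L/\sigma=O(\sigma^{-1/2})$ when
$\sigma\ge\log^2n$, and otherwise $\ln\sigma=O(\log\log n)$. So this run achieves
$\Omega(\sqrt{\log n/\sigma})$. We use whichever algorithm has the larger
guarantee. For the converse, apply Theorem~\ref{thm:neg}(b) with
$k=\sigma+\lceil\sqrt{\sigma\log n}\,\rceil\le2\sigma$.
\end{proof}

\subsection{$(1-1/e)-\epsilon$ algorithm for constant $\tau$}

For constant $\tau$ we can evaluate $g_\tau$ by enumeration. As in \cite{osu}, we
use disjoint greedy layers and then solve a problem with several objectives. The
difference is that our layers are taken inside the optimal solution and guessed,
so they displace none of its elements.

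\begin{lem}[Chekuri, Vondr\'ak and Zenklusen \cite{cvz}]\label{lem:cvz}
Fix $\epsilon>0$ and $p$. Given a matroid, monotone submodular functions
$f_1,\dots,f_p$ and targets $V_1,\dots,V_p$ that some independent set meets
simultaneously, a randomized polynomial time algorithm finds, with high
probability, an independent set $X$ with $f_i(X)\ge(1-1/e-\epsilon)V_i$ for all
$i$.
\end{lem}

\begin{thm}\label{thm:const}
For fixed $\tau\ge1$ and $\epsilon>0$, problem $P2$ has a randomized polynomial
time $(1-1/e-\epsilon)$-approximation on every matroid. The constant $1-1/e$ is
optimal.
\end{thm}

\begin{proof}
Optimality is Lemma~\ref{lem:neg}. By Lemma~\ref{lem:top}, we can guess $V$ with
$(1-\epsilon)\OPT_\tau\le V\le\OPT_\tau$. Put $\bar f=\min\{f,V\}$ and
$\delta=\epsilon/\tau$, and let $O$ attain $\OPT_\tau$.

Build disjoint layers $H_0,\dots,H_\tau\subseteq O$, one after another. Layer
$H_i$ starts empty and receives unused elements $v\in O$ with
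$\bar f(v\mid H_i)>\delta V$ until there are none. Each layer has at most
$1/\delta$ elements. Let $H$ be their union. Any $\tau$ removals miss some layer,
so every $v\in O-H$ satisfies
\begin{equation}\label{eq:small}
\bar f(v\mid H-Z)\le\delta V\qquad\text{for all }Z\subseteq H\text{ with }|Z|\le\tau .
\end{equation}

The algorithm guesses $H$, contracts it, and keeps only the elements that satisfy
\eqref{eq:small}. For each $Z\subseteq H$ with $|Z|\le\tau$, it forms the
objective $\bar f(\,\cdot\mid H-Z)$ with target $V-\bar f(H-Z)$. There are
constantly many objectives, and $O-H$ meets all the targets. Let $X$ be the set
found by Lemma~\ref{lem:cvz}. If the adversary removes $Z\subseteq H$ and
$Z'\subseteq X$, then \eqref{eq:small} gives
\[
f\big((H-Z)\cup(X-Z')\big)\ \ge\ \bar f(H-Z)+\bar f(X\mid H-Z)-\tau\delta V
\ \ge\ (1-1/e-2\epsilon)V .
\]
We return the candidate $H\cup X$ with the largest $g_\tau$ over all guesses, and
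rescale $\epsilon$.
\end{proof}

\section{Extension to general constraints}\label{sec:general}

Lemmas~\ref{lem:h} and~\ref{lem:split} do not use the exchange property. They
give the following black box reduction.

\begin{thm}\label{thm:general}
Let $(N,\I)$ be an independence system, let $\mathcal A$ be an
$\alpha$-approximation for maximizing monotone submodular functions over $\I$,
and fix $\epsilon>0$. With polynomially many calls to $\mathcal A$, we can
achieve
\begin{enumerate}
\item[(a)] the ratio $\alpha-\tau/\sigma-\epsilon$ for $(\tau,\sigma)$ with
$\sigma\ge1$, using polynomial additional time;
\item[(b)] the ratio $\alpha/(1+\alpha)-\epsilon$ for $P2$ with $\tau\ge1$, using
additional time $n^{O(\tau/\epsilon)}$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) The number $\OPT_\sigma$ is the value of some set. If it is positive, it
therefore lies between $f(v)$ and $nf(v)$ for some element $v$. So a list of
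polynomial length contains a guess $V$ with
$(1-\epsilon)\OPT_\sigma\le V\le\OPT_\sigma$. Put $\lambda=V/\sigma$, and let $O$
attain $\OPT_\sigma$. Removing at most $\sigma$ elements from $O$ leaves value at
least $V$, and removing more of them costs more than $V$. Hence
$h_\lambda(O)\ge V$. Running $\mathcal A$ on $h_\lambda$ gives $A$ with
$h_\lambda(A)-\lambda\tau\ge(\alpha-\tau/\sigma)V$. We return the set with the
largest such certificate over all guesses, and apply Lemma~\ref{lem:h}.

(b) We may assume $2\epsilon<\alpha$. Let $\sigma=\lceil\tau/\epsilon\rceil$ and
$\alpha'=\alpha-2\epsilon$. Part (a) gives $A_1$ with
$g_\tau(A_1)\ge\alpha'\OPT_\sigma$. By enumeration, find $A_2$ that maximizes
$g_\tau$ over the independent sets of size at most $\sigma$.
Lemma~\ref{lem:split} gives
\[
\OPT_\tau\le\OPT_\sigma+g_\tau(A_2)\le g_\tau(A_1)/\alpha'+g_\tau(A_2).
\]
So the better of the two sets achieves
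$\alpha'/(1+\alpha')\ge\alpha/(1+\alpha)-2\epsilon$. Now rescale $\epsilon$.
\end{proof}

For example, a knapsack constraint has $\alpha=1-1/e$ \cite{sviridenko}, so part
(b) gives $0.387$ for every constant $\tau$.

\section{Conclusion, Open Problems and Further Work}\label{sec:concl}

For robust monotone submodular maximization over a matroid, we found the exact
trade-off $\min\{1-1/e,1-\tau/\sigma\}$ between value and robustness. Without any
relaxation, the best ratio is $1-1/e$ for constant $\tau$, and it is
$\Theta(\sqrt{\log n/\tau})$ once $\tau$ is slightly larger than $\log n$.

We leave three questions open. First, when $\tau$ is unbounded but below
$\log n\,(\log\log n)^8$, Theorem~\ref{thm:root} gives only
$\Omega(1/\log^4\tau)$. Is there a constant factor approximation over matroids in
time $2^{O(\tau)}\mathrm{poly}(n)$? Second, our matching bounds refer to the
worst case over the constraint. For a cardinality constraint with $\sigma=\tau$
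and a fixed ratio $\tau/k$, we show that the threshold is at most $1-\tau/k$, but
we do not determine it. Third, our lower bounds are in the value oracle model.
Explicit classes, such as coverage functions, may admit better ratios.

\begin{thebibliography}{99}

\bibitem{bmsc} I.~Bogunovic, S.~Mitrovi\'c, J.~Scarlett, and V.~Cevher.
Robust submodular maximization: A non-uniform partitioning approach.
In \emph{ICML}, 2017.

\bibitem{bzc} I.~Bogunovic, J.~Zhao, and V.~Cevher.
Robust maximization of non-submodular objectives. In \emph{AISTATS}, 2018.

\bibitem{brualdi} R.A. Brualdi. Comments on bases in dependence structures.
\emph{Bulletin of the Australian Mathematical Society}, 1:161--167, 1969.

\bibitem{bf} N.~Buchbinder and M.~Feldman. Deterministic algorithm and faster
algorithm for submodular maximization subject to a matroid constraint.
In \emph{FOCS}, 2024.

\bibitem{ccpv} G.~Calinescu, C.~Chekuri, M.~P\'al, and J.~Vondr\'ak.
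Maximizing a monotone submodular function subject to a matroid constraint.
\emph{SIAM Journal on Computing}, 40(6):1740--1766, 2011.

\bibitem{cvz} C.~Chekuri, J.~Vondr\'ak, and R.~Zenklusen.
Dependent randomized rounding via exchange properties of combinatorial
structures. In \emph{FOCS}, 2010. See also arXiv:0909.4348.

\bibitem{cz} S.R. Chestnut and R.~Zenklusen. Interdicting structured
combinatorial optimization problems with $\{0,1\}$-objectives.
arXiv:1511.02484, 2015.

\bibitem{dflnz} P.~D\"utting, F.~Fusco, S.~Lattanzi, A.~Norouzi-Fard, and
M.~Zadimoghaddam. Deletion robust submodular maximization over matroids.
In \emph{ICML}, 2022.

\bibitem{edmonds} J.~Edmonds. Submodular functions, matroids, and certain
polyhedra. In \emph{Combinatorial Structures and Their Applications},
pages 69--87, 1970.

\bibitem{feige} U.~Feige. A threshold of $\ln n$ for approximating set cover.
\emph{Journal of the ACM}, 45(4):634--652, 1998.

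\bibitem{fw} Y.~Filmus and J.~Ward. Monotone submodular maximization over a
matroid via non-oblivious local search. \emph{SIAM Journal on Computing},
43(2):514--542, 2014.

\bibitem{fnw} M.L. Fisher, G.L. Nemhauser, and L.A. Wolsey. An analysis of
approximations for maximizing submodular set functions II.
\emph{Mathematical Programming Study}, 8:73--87, 1978.

\bibitem{ghim} M.X. Goemans, N.J.A. Harvey, S.~Iwata, and V.~Mirrokni.
Approximating submodular functions everywhere. In \emph{SODA}, 2009.

\bibitem{iff} S.~Iwata, L.~Fleischer, and S.~Fujishige. A combinatorial strongly
polynomial algorithm for minimizing submodular functions.
\emph{Journal of the ACM}, 48(4):761--777, 2001.

\bibitem{krause} A.~Krause, H.B. McMahan, C.~Guestrin, and A.~Gupta.
Robust submodular observation selection.
\emph{Journal of Machine Learning Research}, 9:2761--2801, 2008.

\bibitem{lovasz} L.~Lov\'asz. Submodular functions and convexity. In
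\emph{Mathematical Programming: The State of the Art}, pages 235--257, 1983.

\bibitem{nka} K.~Nagano, Y.~Kawahara, and K.~Aihara. Size-constrained submodular
minimization through minimum norm base. In \emph{ICML}, 2011.

\bibitem{nw} G.L. Nemhauser and L.A. Wolsey. Best algorithms for approximating
the maximum of a submodular set function.
\emph{Mathematics of Operations Research}, 3(3):177--188, 1978.

\bibitem{nwf} G.L. Nemhauser, L.A. Wolsey, and M.L. Fisher. An analysis of
approximations for maximizing submodular set functions I.
\emph{Mathematical Programming}, 14:265--294, 1978.

\bibitem{osu} J.B. Orlin, A.S. Schulz, and R.~Udwani. Robust monotone submodular
function maximization. \emph{Mathematical Programming}, 172:505--537, 2018.
arXiv:1507.06616.

\bibitem{schrijver} A.~Schrijver. A combinatorial algorithm minimizing submodular
functions in strongly polynomial time.
\emph{Journal of Combinatorial Theory, Series B}, 80(2):346--355, 2000.

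\bibitem{sviridenko} M.~Sviridenko. A note on maximizing a submodular set
function subject to a knapsack constraint. \emph{Operations Research Letters},
32(1):41--43, 2004.

\bibitem{sf} Z.~Svitkina and L.~Fleischer. Submodular approximation:
Sampling-based algorithms and lower bounds. \emph{SIAM Journal on Computing},
40(6):1715--1737, 2011.

\bibitem{tgjp} V.~Tzoumas, K.~Gatsis, A.~Jadbabaie, and G.J. Pappas.
Resilient monotone submodular function maximization. arXiv:1703.07280, 2017.

\bibitem{tjp} V.~Tzoumas, A.~Jadbabaie, and G.J. Pappas. Resilient
non-submodular maximization over matroid constraints. arXiv:1804.01013, 2018.

\bibitem{vondrak} J.~Vondr\'ak. Symmetry and approximability of submodular
maximization problems. \emph{SIAM Journal on Computing}, 42(1):265--304, 2013.

\end{thebibliography}

\appendix
\section{Appendix}

\subsection{Proof of Theorem~\ref{thm:neg}}\label{app:hidden}

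Let $c=k-\sigma$. Put each element in $R$ independently with probability $p$, and
consider the function $f_R$ of \eqref{eq:hard}. Note that
$f_\emptyset(S)=\min\{|S|,c\}$. On this function $\OPT_\sigma=c$ and no set has a
larger value, so $\gamma\le1$. Define
\[
\delta_1=Q\Pr[\Bin(c,p)>t],\qquad
\delta_2=\Pr[\Bin(k,1-p)>\tau],\qquad
\delta_3=\Pr[\Bin(n,1-p)<k].
\]
We first show that
\begin{equation}\label{eq:master}
\gamma\le t/c+\delta_1+\delta_2+\delta_3 .
\end{equation}

Fix the random bits of the algorithm and run it on $f_\emptyset$. Its queries and
its output $A$ do not depend on $R$. For each query $S$, fix a subset
$S'\subseteq S$ of size $\min\{|S|,c\}$. If $|S'\cap R|\le t$, then
\[
f_\emptyset(S)=|S'|=f_R(S')\le f_R(S)\le f_\emptyset(S).
\]
So, except with probability $\delta_1$, the run on $f_R$ receives the same
answers and also outputs $A$. Except with probability $\delta_2$, we have
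$|A-R|\le\tau$. The adversary can then remove $A-R$, which leaves value at most
$t$. Since $f_R\le c$, the expected robust value of the output is at most
$t+c(\delta_1+\delta_2)$.

Except with probability $\delta_3$, there are $k$ elements outside $R$, and then
$\OPT_\sigma=c$. Averaging the guarantee over $R$ gives
$\gamma c(1-\delta_3)\le t+c(\delta_1+\delta_2)$. As $\gamma\le1$, this implies
\eqref{eq:master}.

\emph{Part (a).} We may assume $\tau\ge\epsilon k$, since otherwise the bound
exceeds $1$. Take $p=1-\tau/k+\epsilon/2$ and $t=(p+\epsilon/4)c$. Then
$1-p\ge\epsilon/2$ and $k\le\epsilon n/4$. Hoeffding's inequality gives
\[
\delta_1\le Qe^{-\epsilon^2c/8},\qquad
\delta_2\le e^{-\epsilon^2k/2},\qquad
\delta_3\le e^{-\epsilon^2n/8}.
\]
Their sum is at most $3e^{-\epsilon^2c/16}$, which is at most $\epsilon/4$ for
large $c$. Now \eqref{eq:master} gives $\gamma\le1-\tau/k+\epsilon$.

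\emph{Part (b).} We may assume $k-\tau\le k/12$, for the same reason. Take
$p=2(k-\tau)/k\le1/6$ and $t=\max\{6pc,\,\log_2(Qk)\}$. A binomial variable
exceeds a number $t$ that is at least six times its mean with probability at most
$2^{-t}$. Hence $\delta_1\le1/k$. Chebyshev's inequality gives
\[
\delta_2=\Pr[\Bin(k,p)<k-\tau]\le\frac2{k-\tau},\qquad
\delta_3\le\frac4n\le\frac1k .
\]
So $\delta_1+\delta_2+\delta_3\le4/c$, and \eqref{eq:master} gives
$\gamma\le6p+(\log_2(Qk)+4)/c$. \qed

\subsection{Proof of Lemma~\ref{lem:neg}}\label{app:classic}

Suppose such an algorithm exists. We may assume $\gamma\le1$. Choose $\epsilon>0$
with $\gamma-\epsilon>1-1/e$, and let $j=\lceil(\sigma+1)/\epsilon\rceil$, a
constant. We use the algorithm to solve $P1$ under the constraint $|A|\le k$. If
$k\le j$, enumeration suffices.

Otherwise, order an optimal set $O$ greedily and let $H$ be its first $j$
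elements. Each $v\in O-H$ has $f(v\mid H)\le f(H)/j$. So for the function
$f(\,\cdot\mid H)$ with budget $k-j$, the set $O-H$ shows that
\[
\OPT_\sigma\ge f(O)-f(H)-\epsilon f(O).
\]
On this instance the algorithm returns a set $A$ with
$\E f(H\cup A)\ge f(H)+\gamma\,\OPT_\sigma\ge(\gamma-\epsilon)f(O)$. Trying all
sets $H$ of size $j$ and keeping the best result gives a
$(\gamma-\epsilon)$-approximation for $P1$ with polynomially many queries. This
is impossible, also for randomized algorithms \cite{nw,vondrak}. \qed

\end{document}
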